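# A short proof of visiting time statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirsebom, Kunde and Persson showed that, for almost every orbit of a piecewise expanding interval map, the rescaled time needed to visit a small ball with a random centre is asymptotically exponential. We give a short proof. A telescoping identity writes the error as a sum of almost orthogonal terms plus a remainder controlled by a Birkhoff average. The argument uses no regularity of the map beyond the standard mixing estimate. It also covers ergodic piecewise expanding maps that are not mixing, and gives a Poisson law for the number of visits.

## 1. Introduction

Let $T:[0,1]\to[0,1]$ be a Borel map with an ergodic invariant probability measure $\mu$. Let $\tau_B(x)=\inf\{k\ge1:T^kx\in B\}$. Balls are taken in $[0,1]$. As in [KKP], we assume throughout that, for some $C>1$,

$$
C^{-1}r\le \mu(B(y,r))\le Cr\qquad (y\in[0,1],\ 0<r<1). \tag{A}
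$$

In particular, $\mu(I)\le C|I|$ for every interval $I$.

The mixing condition is that, for some $K>0$ and $0<\theta<1$,

$$
\Bigl|\int (\mathbf 1_I-\mu(I))\; f\circ T^j\,d\mu\Bigr|\le K\theta^j\|f\|_{L^1(\mu)} \tag{M}
$$

for all intervals $I$, all $f\in L^1(\mu)$ and all $j\ge1$. This is the special case, for indicators of intervals, of the exponential mixing of $BV$ against $L^1$ that [KKP] take as their starting point.

We call $T$ *piecewise expanding* if it has finitely many $C^1$ branches, $\inf|T'|>1$, and $1/|T'|$ has bounded variation. The last condition is the usual one from [HK, R], on which [KKP] rely. It holds when the branches are $C^2$ up to their endpoints.

We treat two families of targets at once. For small $r>0$, let $B_y^r$ denote either

- (i) the ball with centre $y$ and **radius** $r$, or
- (ii) the ball with centre $y$ and **measure** $r$.

Put

$$
F_r(x,t)=\mu\{y:\tau_{B_y^r}(x)>t/\mu(B_y^r)\}.
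$$

**Theorem.** *Assume (A), and assume either that (M) holds or that $T$ is piecewise expanding. Then, for both families of targets and for $\mu$-almost every $x$,*

$$
\lim_{r\to0}F_r(x,t)=e^{-t}\qquad\text{for all }t\ge0 .
$$

Family (i) gives the main theorem of Kirsebom, Kunde and Persson [KKP, Theorem 1]. Family (ii), with $r=t/n$, gives their Theorem 2.

### Previous work

The only earlier proof I know is the one in [KKP]. It expands $F_r$ by inclusion–exclusion, truncates at an order that grows as $r\to0$, and estimates a second moment through correlations of all those orders. This requires three counting lemmas, a classification of the gaps in two merged sequences of times, variation bounds for products of indicators, and a short-return result imported from [HKKP]. A separate argument then passes from family (ii) to family (i). That argument applies the limit for family (ii) at an index depending on $y$, which needs further justification. We do not use such a passage.

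The analogue for cylinder sets is called Poisson genericity. It is due to Peres and Weiss for uniform Bernoulli measures (see [ABM]), and was extended to exponentially $\psi$-mixing measures in [ABCMPW]. Those proofs first establish a Poisson limit with both $x$ and $y$ random, and then apply a concentration inequality.

### What is new

The main contribution is the proof under (M), given in full in Section 2. It uses no inclusion–exclusion, no counting lemma, no concentration inequality and no hitting time theorem. The hypothesis (M) is applied twice, each time to a single interval. The only other dynamical input is Birkhoff's ergodic theorem.

The idea is to telescope with $x$ fixed and then average over the centre $y$. This leaves about $1/r$ terms. Each is $O(r)$ for *every* $x$, and terms with distant indices are almost orthogonal, so their sum is small. The limit is thus identified and the fluctuations are bounded in the same calculation.

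The proof also gives three additions to [KKP]:

- Under (M), no smoothness, expansion or branch structure is needed.
- Piecewise expanding maps that are ergodic but not mixing are covered (Section 3).
- The number of visits satisfies a Poisson law (Section 4).

Several ingredients are known. Chazottes and Collet [CC, Section 2] telescope against an independent sequence and insert a time gap, working with probabilities rather than pointwise. The lemma below is a simple form of Saussol's recurrence argument [S]; see also [RS, Lemma 15]. Passing from a subsequence to the full limit by monotonicity is standard, and is also done in [KKP].

## 2. Proof under (M)

By (A), both families of targets consist of intervals that satisfy, for small $r$ and $0<s\le r$,

$$
B_y^r\subset B(y,Cr),\qquad C^{-1}r\le\mu(B_y^r)\le Cr, \tag{1}
$$

$$
B_y^s\subset B_y^r,\qquad \mu(B_y^r)-\mu(B_y^s)\le 2C(r-s). \tag{2}
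$$

**Lemma.** *Let $E_\varepsilon=\{w:|T^jw-w|\le\varepsilon j^{-2}\text{ for some }j\ge1\}$. Then $\mu(E_\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Let $A_j(\varepsilon)=\{w:|T^jw-w|\le\varepsilon j^{-2}\}$. Partition $[0,1]$ into $j^2$ intervals $I$ of equal length, and let $I'$ be the closed $j^{-2}$-neighbourhood of $I$. Applying (M) to the interval $I'$ and $f=\mathbf 1_I$ gives

$$
\mu(A_j(1))\le\sum_I\mu(I'\cap T^{-j}I)\le\sum_I\mu(I)\bigl(\mu(I')+K\theta^j\bigr)\le 3Cj^{-2}+K\theta^j .
$$

This is summable in $j$. As $\varepsilon\downarrow0$, the set $A_j(\varepsilon)$ decreases to $\{w:T^jw=w\}$, which is null because it lies in $A_{mj}(1)$ for every $m$. By dominated convergence, $\mu(E_\varepsilon)\le\sum_j\mu(A_j(\varepsilon))\to0$. ∎

In Steps 1–3 we fix $t>0$ and take

$$
r=r_g=g^{-3},
$$

where the integer $g$ tends to infinity. The same integer will serve as the time gap. Constants implied by $\lesssim$ depend only on $t$ and the system.

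### Step 1. A telescoping identity

Write $\langle\,\cdot\,\rangle$ for integration with respect to $d\mu(y)$, with $x$ fixed. Put

$$
p=p(y)=\mu(B_y^r),\qquad n=n(y)=\lfloor t/p\rfloor,\qquad \xi_k=\xi_k(x,y)=\mathbf 1_{B_y^r}(T^kx).
$$

By (1), $n\le N:=\lceil Ct/r\rceil$, and $\xi_k=1$ forces $y\in B(T^kx,Cr)$. Hence

$$
Nr\lesssim1,\qquad p\lesssim r,\qquad \langle\xi_k\rangle\lesssim r\quad\text{for every }x\text{ and }k. \tag{3}
$$

With empty products equal to $1$, define

$$
W_k=\prod_{k<j\le n}(1-\xi_j),\qquad a_k=(1-p)^{k-1}\,\mathbf 1_{\{k\le n\}} .
$$

Both take values in $[0,1]$, and $F_r(x,t)=\langle W_0\rangle$. For $1\le k\le n$ we have $W_{k-1}=(1-\xi_k)W_k$, so

$$
(1-p)^{k-1}W_{k-1}-(1-p)^kW_k=a_k(p-\xi_k)W_k .
$$

Summing over $k$ gives

$$
W_0-(1-p)^n=\sum_{k=1}^N a_k(p-\xi_k)W_k . \tag{4}
$$

Write $W_k=W_{k+g}+(W_k-W_{k+g})$ on the right and integrate in $y$:

$$
F_r(x,t)=\langle(1-p)^n\rangle+\sum_{k=1}^N D_k(x)+\sum_{k=1}^N R_k(x), \tag{5}
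$$

where

$$
D_k=\bigl\langle a_k(p-\xi_k)W_{k+g}\bigr\rangle,\qquad R_k=\bigl\langle a_k(p-\xi_k)(W_k-W_{k+g})\bigr\rangle .
$$

Since $|np-t|\le p\lesssim r$, we have $(1-p)^n\to e^{-t}$ uniformly in $y$. We show next that both sums in (5) tend to $0$ almost everywhere.

### Step 2. The $D_k$ are almost orthogonal

By (3), $|D_k(x)|\le\langle p+\xi_k\rangle\lesssim r$ for every $x$.

Let $l\ge k+g$. The function $D_l$ depends on $x$ only through $T^lx$. Hence, for each fixed $y$, we can write $a_kW_{k+g}D_l=f_y\circ T^{k+g}$ with $|f_y|\le1$. By Fubini's theorem, invariance of $\mu$, and (M),

$$
\Bigl|\int D_kD_l\,d\mu\Bigr|=\Bigl|\Bigl\langle\int\bigl(\mu(B_y^r)-\mathbf 1_{B_y^r}\bigr)\,f_y\circ T^g\,d\mu\Bigr\rangle\Bigr|\le K\theta^g .
$$

There are at most $2gN$ pairs $(k,l)$ with $|k-l|<g$. Therefore

$$
\int\Bigl(\sum_{k=1}^ND_k\Bigr)^2d\mu\lesssim gNr^2+N^2\theta^g\lesssim g^{-2}+g^6\theta^g .
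$$

The right side is summable in $g$. So $\sum_g(\sum_kD_k)^2<\infty$ almost everywhere, and in particular $\sum_kD_k\to0$ almost everywhere.

### Step 3. The $R_k$ are controlled by a Birkhoff average

We have $|W_k-W_{k+g}|\le\max_{1\le j\le g}\xi_{k+j}$. Fix $\varepsilon>0$ and let $g\ge2C/\varepsilon$. If $\xi_k=\xi_{k+j}=1$ for some $1\le j\le g$, then

$$
|T^j(T^kx)-T^kx|\le2Cg^{-3}\le\varepsilon j^{-2},
$$

so $T^kx\in E_\varepsilon$. With (3), this gives

$$
|R_k(x)|\le\sum_{j=1}^g\langle p\,\xi_{k+j}\rangle+\langle\xi_k\rangle\,\mathbf 1_{E_\varepsilon}(T^kx)\lesssim gr^2+r\,\mathbf 1_{E_\varepsilon}(T^kx).
$$

Summing over $k$, we obtain

$$
\sum_{k=1}^N|R_k(x)|\lesssim g^{-2}+\frac1N\sum_{k=1}^N\mathbf 1_{E_\varepsilon}(T^kx),
$$

with a constant independent of $\varepsilon$. By Birkhoff's theorem, the right side tends to $\mu(E_\varepsilon)$ for almost every $x$. Letting $\varepsilon\to0$ along a sequence, the Lemma shows that $\sum_kR_k\to0$ almost everywhere.

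### Step 4. All $t$ and all $r$

By Steps 1–3, almost every $x$ satisfies $F_{r_g}(x,t)\to e^{-t}$ for all rational $t>0$. Fix such an $x$. Since $F_r(x,t)$ is monotone in $t$, the convergence holds for all $t>0$.

Let $b>1$. Since $r_g/r_{g+1}\to1$, (1) and (2) give $\mu(B_y^{r_g})\le b\,\mu(B_y^{r_{g+1}})$ for all $y$ once $g$ is large. Shrinking a target can only increase its hitting time. So, for $r_{g+1}\le r\le r_g$,

$$
F_{r_g}(x,bt)\le F_r(x,t)\le F_{r_{g+1}}(x,t/b). \tag{6}
$$

Letting $r\to0$ and then $b\to1$ gives $F_r(x,t)\to e^{-t}$. The case $t=0$ is trivial, as $F_r(x,0)=1$. This proves the Theorem under (M). ∎

## 3. Piecewise expanding maps that are not mixing

In [KKP], exponential mixing is quoted as a consequence of ergodicity and (A). Strictly speaking, one must also exclude periodicity. For example, let

$$
Tx=\begin{cases}\tfrac12+(2x \bmod \tfrac12),& 0\le x<\tfrac12,\\ 2x\bmod\tfrac12,&\tfrac12\le x\le1.\end{cases}
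$$

Lebesgue measure is invariant and ergodic, but $T$ swaps the two halves of the interval, so (M) fails. We now check that the proof also works for such maps. This section is not needed if mixing is taken as a hypothesis.

Let $T$ be piecewise expanding, and let $P$ be its transfer operator with respect to Lebesgue measure. We use the classical result behind the mixing estimate.

> **Spectral theorem** ([HK], [R]). Every absolutely continuous invariant probability measure has a density of bounded variation. On $BV$, the operator $P$ is power bounded and quasi-compact, and its eigenvalues of modulus one are roots of unity. Thus, for some $q\ge1$, the operators $P^{qm}$ converge exponentially fast in operator norm as $m\to\infty$.

**A substitute for (M).** Let $\mathcal A$ be the $\sigma$-algebra of $T^q$-invariant sets. If $A\in\mathcal A$ has positive measure, then $\bigcup_{i=0}^{q-1}T^{-i}A$ has full measure by ergodicity, so $\mu(A)\ge1/q$. Hence $\mathcal A$ is finite modulo null sets, and $T^{-1}$ permutes its atoms.

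Put $\pi_I=\mathbb E_\mu(\mathbf 1_I\mid\mathcal A)$, which equals $\mu(I\cap A)/\mu(A)$ on each atom $A$. Outside a null set independent of $I$,

$$
\pi_I\circ T^q=\pi_I,\qquad\sum_{k=1}^q\pi_I\circ T^k=q\,\mu(I),\qquad 0\le\pi_I\le q\,\mu(I). \tag{7}
$$

The middle identity holds because its left side is $T$-invariant, and it implies the last bound.

By (A), $\mu$ has a density $h\ge1/(2C)$. By the spectral theorem $h\in BV$, so the functions $\mathbf 1_Ih$ are bounded in $BV$ uniformly in $I$. The $BV$ norm dominates the $L^\infty$ norm. Therefore

$$
\int\mathbf 1_I\,f\circ T^{qm}\,d\mu=\int P^{qm}(\mathbf 1_Ih)\,f\,dx
$$

converges as $m\to\infty$, with error at most $K_0\theta_0^m\|f\|_{L^1(\mu)}$. Here $K_0$ and $\theta_0<1$ are independent of $I$ and $f$. By the mean ergodic theorem for $T^q$, the limit is $\int\pi_If\,d\mu$, which equals $\int\pi_I\,f\circ T^{qm}\,d\mu$ for every $m$. Applying this to $f\circ T^i$ for $0\le i<q$ gives, for suitable $K$ and $\theta<1$,

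$$
\Bigl|\int(\mathbf 1_I-\pi_I)\,f\circ T^j\,d\mu\Bigr|\le K\theta^j\|f\|_{L^1(\mu)}\qquad(j\ge1). \tag{M$'$}
$$

**The proof with (M′).** In the Lemma, (M′) and (7) replace the term $\mu(I')$ by $q\mu(I')$, and the conclusion is the same.

In Step 1, keep $p$, $n$, $\xi_k$ and $W_k$, and set

$$
p_k=\pi_{B_y^r}(T^kx),\qquad a_k=\mathbf 1_{\{k\le n\}}\prod_{1\le j<k}(1-p_j).
$$

The same telescoping gives

$$
W_0-\prod_{k=1}^n(1-p_k)=\sum_{k=1}^Na_k(p_k-\xi_k)W_k .
$$

By (7), $0\le p_k\lesssim r$ and $\sum_{k=1}^n p_k=np+O(r)=t+O(r)$. So the product tends to $e^{-t}$ uniformly. Define $D_k$ and $R_k$ with $p_k-\xi_k$ in place of $p-\xi_k$.

For Step 2, note that $p_j=\pi_{B_y^r}(T^{j+qm}x)$ for every $m\ge0$. Thus, for fixed $y$, each $p_j$ and each $a_k$ can be written as a function of $T^lx$, for any $l$. Consequently $D_l$ is still a function of $T^lx$, and for $l\ge k+g$ we still have $a_kW_{k+g}D_l=f_y\circ T^{k+g}$ with $|f_y|\le1$. Now (M′) gives

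$$
\Bigl|\int D_kD_l\,d\mu\Bigr|=\Bigl|\Bigl\langle\int(\pi_{B_y^r}-\mathbf 1_{B_y^r})\,f_y\circ T^g\,d\mu\Bigr\rangle\Bigr|\le K\theta^g .
$$

The remaining estimates in Steps 2 and 3 use only that $0\le a_k\le1$ and $0\le p_k\lesssim r$. Step 4 is unchanged. This completes the proof of the Theorem. ∎

## 4. The number of visits

Let

$$
V_r(x,y,t)=\#\{1\le k\le t/\mu(B_y^r):T^kx\in B_y^r\}.
$$

**Corollary.** *Under the hypotheses of the Theorem, for $\mu$-almost every $x$, all $t>0$ and all integers $m\ge0$,*

$$
\lim_{r\to0}\mu\{y:V_r(x,y,t)=m\}=e^{-t}\frac{t^m}{m!}.
$$

*Proof.* Fix $u\in(0,1)$ and keep $n$ unchanged. In $W_k$, in $a_k$ and in (4), replace each $\xi_j$ by $u\xi_j$ and $p$ by $up$. In the setting of Section 3, replace $p_j$ by $up_j$.

Then $W_0=(1-u)^{V_r}$, and the main term in (5) tends to $e^{-ut}$. All bounds in Steps 2 and 3 remain valid. In Step 4, inequality (6) is replaced by

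$$
V_{r_{g+1}}(x,y,t/b)\le V_r(x,y,t)\le V_{r_g}(x,y,bt).
$$

Hence, for almost every $x$,

$$
\int(1-u)^{V_r(x,y,t)}\,d\mu(y)\longrightarrow e^{-ut}\qquad(r\to0)
$$

for all $t>0$ and all rational $u\in(0,1)$. By monotonicity in $u$, this holds for all $u\in(0,1)$. The limit is the generating function of the Poisson law with mean $t$, evaluated at $1-u$. The continuity theorem for probability generating functions finishes the proof. ∎
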